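# The differential graded Verlinde formula modulo tensor ideals and in twisted sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a modular category, not necessarily semisimple, and let $I$ be any thick tensor ideal of $D^b(\mathcal C)$. We prove that the Hochschild chains of $D^b(\mathcal C)/I$, multiplied by means of the tensor product, are equivalent as an $E_2$-algebra to the Hochschild cochains of $D^b(\mathcal C)/I$ with their canonical Deligne structure. We also prove the version twisted by a braided autoequivalence. For $I=0$ the equivalence is the $S$-transformation. This case strengthens the Verlinde formula of Schweigert and Woike, whose target was compared with Deligne's structure only on cohomology. For the ideal of perfect complexes we obtain a Verlinde formula for the stable category and Tate–Hochschild cohomology.

## 1. Introduction

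Throughout, $k$ is an algebraically closed field of any characteristic. A modular category is a finite ribbon category over $k$ whose braiding $c$ is non-degenerate.

### 1.1 Known results

For semisimple $\mathcal C$, the Verlinde formula says that the $S$-transformation identifies the fusion algebra with $\mathrm{End}(\mathrm{id}_{\mathcal C})$, an algebra that depends only on the linear category. Semisimple twisted versions are in [De, DM]. A non-semisimple version in degree zero is due to Gainutdinov and Runkel [GR].

The strongest derived version known to me is that of Schweigert and Woike. Put $\mathbb F=\int^W W^*\otimes W$ and $\mathbb A=\int_X X\otimes X^*$.

* **Cochains** [SW1, Theorem 5.2]. The complexes $\mathrm{RHom}(1,\mathbb F)$ and $\mathrm{RHom}(1,\mathbb A)$ carry $E_2$-structures, and the Drinfeld map $\mathbb F\to\mathbb A$ induces an equivalence between them. Both complexes model the Hochschild cochains of $\mathcal C$, the first via the Radford isomorphism. The equivalence is then the action of $S^{-1}\in \mathrm{SL}_2(\mathbb Z)$. The $E_2$-structure on the target is itself built from the tensor product. It is shown to be Deligne's in the sense that it induces the usual Gerstenhaber structure on cohomology [SW2, Theorem 5.1].
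* **Chains** [SW1, Theorem 5.6]. On the Hochschild chains of $\mathcal C$, the element $S$ identifies two non-unital products. Up to homotopy, both are concentrated in degree zero.

Since then, Woike [W] has compared the Batalin–Vilkovisky structure on derived local operators with that on the Hochschild cohomology of a pivotal module category. Negron [N] has constructed a derived three-dimensional field theory. To my knowledge, neither these nor other works contain the theorem below.

### 1.2 The theorem

Let $\mathcal D$ be a small $k$-linear stable $\infty$-category. Write $\mathrm{End}(\mathrm{Ind}\,\mathcal D)$ for the monoidal $\infty$-category of $k$-linear colimit-preserving endofunctors. The endomorphisms of its unit form an $E_2$-algebra $HH^\bullet(\mathcal D)$. This is the canonical solution of Deligne's conjecture [HA, §5.3], and it depends only on $\mathcal D$.

Suppose that $\mathcal D$ is $E_2$-monoidal and $g$ is an $E_2$-monoidal endofunctor. The Künneth equivalence then makes the Hochschild chain complex $HH_\bullet(\mathcal D;g)$ an $E_2$-algebra, which we call the *fusion algebra*. We omit $g$ when $g=\mathrm{id}$.

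Let $\mathcal C$ be a finite ribbon category and $g$ a braided autoequivalence. A *$g$-twisted sector* is an indecomposable exact left $\mathcal C$-module category $\mathcal M$ with natural isomorphisms $\tau_{W,X}:gW\triangleright X\to W\triangleright X$ such that

$$\tau_{W,V\triangleright X}=(c_{V,W}\triangleright X)(V\triangleright\tau_{W,X})(c_{gW,V}\triangleright X),\tag{T1}$$

$$\tau_{W\otimes V,X}=(c_{W,V}^{-1}\triangleright X)(V\triangleright\tau_{W,X})(c_{gW,V}\triangleright X)(gW\triangleright\tau_{V,X}).\tag{T2}$$

The basic example is $g=\mathrm{id}$, $\mathcal M=\mathcal C$ and $\tau_{W,X}=c_{X,W}c_{W,X}$. Here (T1) follows from the hexagon axioms, and (T2) is the braid identity $\sigma_2\sigma_1^2\sigma_2=\sigma_1^{-1}\sigma_2^2\sigma_1\sigma_2^2$. In the same way, each component of a braided $G$-crossed extension of $\mathcal C$ is a twisted sector.

Put $\mathbb F_g=\int^W W^*\otimes gW$. Let $\mathbb A_{\mathcal M}\in\mathcal C$ be Shimizu's adjoint algebra [Sh2]. It is defined by

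$$\mathrm{Hom}(V,\mathbb A_{\mathcal M})=\mathrm{Nat}(V\triangleright-,\mathrm{id}_{\mathcal M}),$$

and we write $\varepsilon_X:\mathbb A_{\mathcal M}\triangleright X\to X$ for the universal transformation. The maps

$$(\mathrm{ev}_W\triangleright X)(W^*\triangleright\tau_{W,X}):W^*\otimes gW\triangleright X\to X\tag{1}$$

are dinatural in $W$. They define the *twisted Drinfeld map* $\mathbb D:\mathbb F_g\to\mathbb A_{\mathcal M}$, which in the basic example is the usual Drinfeld map.

For a thick tensor ideal $I\subset D^b(\mathcal C)$, put $D_I=D^b(\mathcal C)/I$. Let $I_{\mathcal M}\subset D^b(\mathcal M)$ be the thick subcategory generated by all $V\triangleright Y$ with $V\in I$.

**Main Theorem.** *Let $\mathcal C$ be a finite ribbon category, $g$ a braided autoequivalence and $\mathcal M$ a $g$-twisted sector. For every thick tensor ideal $I\subset D^b(\mathcal C)$ with $g(I)=I$, there is a morphism of $E_2$-algebras*

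$$S_I:HH_\bullet(D_I;g)\longrightarrow HH^\bullet\big(D^b(\mathcal M)/I_{\mathcal M}\big)$$

*with the following properties.*

1. *If $\mathcal C$ is modular, then $S_I$ is an equivalence.*
2. *In general, the underlying map of complexes is $\mathbb D_*:\hom_{D_I}(1,\mathbb F_g)\to\hom_{D_I}(1,\mathbb A_{\mathcal M})$.*
3. *For $I\subset I'$, the maps $S_I$, $S_{I'}$ and the maps induced by the quotient functors form a commutative square of $E_2$-algebras.*

Let $\mathrm{Perf}$ be the ideal of perfect complexes and $\underline{\mathcal C}=D^b(\mathcal C)/\mathrm{Perf}$ the stable category. As in [SW1], the Hochschild complexes of $\mathcal C$ are those of its projective objects, or equivalently those of $\mathrm{Perf}$.

**Corollary.** *Let $\mathcal C$ be modular.*

(a) *The $S$-transformation is an equivalence of $E_2$-algebras $HH_\bullet(D^b(\mathcal C))\simeq HH^\bullet(\mathcal C)$.*

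(b) *There is an equivalence of $E_2$-algebras $HH_\bullet(\underline{\mathcal C})\simeq HH^\bullet(\underline{\mathcal C})$. In particular, $HH_{-*}(\underline{\mathcal C})$ with the fusion product is isomorphic to the Tate–Hochschild cohomology ring of $\mathcal C$.*

(c) *For every thick tensor ideal $I$, there is an equivalence of non-unital $E_2$-algebras*

$$HH_\bullet(I)\simeq\mathrm{fib}\big(HH^\bullet(D^b(\mathcal C))\to HH^\bullet(D_I)\big).$$

### 1.3 What is new

The map in (a) is the one in the cochain theorem of [SW1]. What is new is that both sides are identified with intrinsic $E_2$-algebras. Consequently the whole fusion $E_2$-algebra depends only on the linear category $\mathcal C$. The earlier comparison gave this for its cohomology.

The cases $I\neq0$ are new, as are the derived twisted cases. They connect the chain and cochain formulas, which are separate statements in [SW1]. For $I=\mathrm{Perf}$, the left side of (c) is the chain Verlinde algebra of [SW1], and (c) is obtained as the fibre of the map from (a) to (b).

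Part (b) also determines secondary fusion products

$$HH_p(\mathcal C)\otimes HH_q(\mathcal C)\to HH_{p+q+1}(\mathcal C),\qquad p,q\ge1.$$

These can be nonzero in arbitrarily high degree (§7), whereas the products in the chain theorem of [SW1] vanish in positive degrees.

We work with $E_2$-structures only and make no claim about the framed structures of the cyclic Deligne conjecture.

The proof rests on a uniqueness lemma for derived lax monoidal functors (§3), which reduces comparisons of higher coherences to computations in degree zero. We combine it with the Swiss-cheese description of Hochschild cochains due to Kontsevich and Lurie, and with Rickard's idempotents. Related earlier results are the additive computations in [WAK] and the $E_1$-description of traces of rigid monoidal categories in [GKRV].

## 2. Conventions and standard facts

We write $\mathrm{Mod}_k$ for the $\infty$-category of complexes, $\hom$ for mapping complexes and $\mathrm{Hom}$ for morphism spaces in ordinary categories. Verdier quotients are idempotent completed. We suppress associators and the tensor structure of $g$.

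Functors that are exact in each variable pass to $D^b$ termwise. So do the adjunctions and the monoidal, braided and module structures built from them. Braided categories are the $E_2$-monoidal ordinary categories, and $E_2$-algebras in them are commutative algebras.

**(F1) Tensor functors** [EGNO, §§6.1, 6.2, 7.10]. Let $U:\mathcal B\to\mathcal C$ be a surjective tensor functor between finite tensor categories. It preserves projective (equivalently, injective) objects, so its adjoints $U^L$ and $U^R$ are exact. The functor $U^R$ identifies $\mathcal C$ with the right modules over the algebra $U^R(1)$. In particular, $U^R(1)$ is simple as a module over itself. Moreover,

$$\mathrm{FPdim}\,U^R(1)=\mathrm{FPdim}\,\mathcal B/\mathrm{FPdim}\,\mathcal C.$$

**(F2) Smoothness** [ELS]. For a finite abelian category $\mathcal M$ over $k$, the identity is a compact object of $\mathrm{End}(\mathrm{Ind}\,D^b(\mathcal M))$.

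**(F3) Morita theory** [HA, §4.8.5]. The functor $\Lambda\mapsto\mathrm{RMod}_\Lambda$ from algebras to presentable $k$-linear $\infty$-categories is symmetric monoidal.

Let $\mathcal Y$ be a presentable left module over a presentably monoidal $\mathcal X$, and let $X\in\mathcal Y$. Suppose the right adjoint of $-\triangleright X$ is conservative, colimit-preserving and $\mathcal X$-linear. Then it identifies $\mathcal Y$ with the right modules in $\mathcal X$ over $\underline{\mathrm{End}}(X)$.

**(F4) Hochschild chains** (see [HSS, CCRY]). Bimodules over $\mathcal D$ are the objects of

$$\mathrm{Ind}(\mathcal D^{op}\otimes\mathcal D)\simeq\mathrm{End}(\mathrm{Ind}\,\mathcal D),\qquad X\boxtimes Y\mapsto\hom(X,-)\otimes Y.$$

The functor $HH_\bullet(\mathcal D;-)$ is the trace, that is, the $k$-linear colimit-preserving extension of $X\boxtimes Y\mapsto\hom(X,Y)$. A functor $q$ acts on bimodules by $q_!N=qNq^R$. The complex $HH_\bullet(\mathcal D;N)$ is a symmetric monoidal functor of the pair $(\mathcal D,N)$. Here a morphism of pairs is a functor $q$ together with a map $q_!N\to N'$.

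If $\mathcal D$ is $E_2$-monoidal, then so is $\mathrm{Ind}(\mathcal D^{op}\otimes\mathcal D)$, with the factorwise product. It follows that $HH_\bullet(\mathcal D;-)$ is lax $E_2$-monoidal, naturally in $\mathcal D$. An $E_2$-monoidal endofunctor $g$ gives an $E_2$-algebra

$$N_g:(X,Y)\mapsto\hom(Y,gX)$$

in bimodules, and the fusion algebra is $HH_\bullet(\mathcal D;N_g)$. On objects $X\boxtimes Y$, both the lax structure and the multiplication of $N_g$ are given by the tensor product of morphisms.

**(F5) Quotients.** Let $q:\mathcal D\to\mathcal D/I$ be a Verdier quotient. Then

$$HH_\bullet(I)\to HH_\bullet(\mathcal D)\to HH_\bullet(\mathcal D/I)$$

is a fibre sequence [K1]. An action on $\mathrm{Ind}\,\mathcal D$ by colimit-preserving functors that preserve $\mathrm{Ind}\,I$ descends uniquely to the quotient so that $q$ is linear (cf. [HA, §2.2.1]). Applied to the monoidal category of all such functors, this defines the $E_2$-map $HH^\bullet(\mathcal D)\to HH^\bullet(\mathcal D/I)$.

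## 3. Deriving lax monoidal functors

Let $\mathcal B$ be a finite abelian category and $J\subset D^b(\mathcal B)$ a thick subcategory. An additive functor from $\mathcal B$ to a stable $\infty$-category extends uniquely to an exact functor on $K^b(\mathcal B)$ [BCKW, §7.4].

Call a functor on $\mathcal B$ *$J$-local* if it is additive and this extension kills every complex lying in $J$. Thus the $J$-local functors are the exact functors on $D^b(\mathcal B)/J$. In this section, functors need not be $k$-linear.

Take the target to be spectra or $\mathrm{Mod}_k$. The $J$-local functors form a presentable full subcategory of all functors, closed under limits and colimits. Let $L_J$ be the reflection onto it.

**Lemma 3.1.** *For $K\in\mathcal B$ and either target, the map*

$$\mathrm{Hom}_{\mathcal B}(K,-)\to\hom_{D^b(\mathcal B)/J}(K,-)$$

*exhibits its target as $L_J\mathrm{Hom}_{\mathcal B}(K,-)$. A transformation of spectrum-valued functors from $\hom_{D^b(\mathcal B)/J}(K,-)$ to a $J$-local functor $\Psi$ is determined up to homotopy by the image of $\mathrm{id}_K$ in $\pi_0\Psi(K)$.*

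*Proof.* First take the target to be spectra, and let $\Psi$ be $J$-local. The space of maps to $\Psi$ from either functor is $\Omega^\infty\Psi(K)$, by the additive and the stable Yoneda lemma respectively. This proves both claims for spectra.

The forgetful functor from $\mathrm{Mod}_k$ to spectra has an exact right adjoint. Postcomposition with either of these functors preserves $J$-local functors. Hence the forgetful functor commutes with $L_J$. Since it is conservative, the claim for $\mathrm{Mod}_k$ follows. ∎

Now let $\mathcal O$ be an $\infty$-operad. Let $(\mathcal B_x)_{x\in\mathcal O}$ be an $\mathcal O$-monoidal category whose fibres are finite abelian categories and whose operations are exact in each variable. An *ideal* $J$ is a family of thick subcategories $J_x\subset D^b(\mathcal B_x)$ such that the value of an operation lies in $J$ whenever one of its inputs does.

**Lemma 3.2 (uniqueness).** *Let $G$ be a lax $\mathcal O$-monoidal functor to vector spaces with components $G_x=\mathrm{Hom}(K_x,-)$. The maps*

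$$G_x\to\hom_{D^b(\mathcal B_x)/J_x}(K_x,-)$$

*refine to a morphism $G\to G^J$ of lax $\mathcal O$-monoidal functors to $\mathrm{Mod}_k$. Every such refinement is initial among morphisms from $G$ to lax $\mathcal O$-monoidal functors with $J$-local components.*

*In particular, the refinement is unique and is compatible with restriction along maps of operads. For $J\subset J'$ there is a unique morphism $G^J\to G^{J'}$ under $G$.*

*Proof.* Day convolution makes the family $\mathrm{Fun}(\mathcal B_x,\mathrm{Mod}_k)$ an $\mathcal O$-monoidal $\infty$-category. Its $\mathcal O$-algebras are the lax $\mathcal O$-monoidal functors [HA, §2.2.6].

Let $\phi$ be an operation, and fix all inputs of the corresponding Day convolution except the $i$-th. By the end formula, the right adjoint of the resulting functor sends $\Psi$ to a limit of functors of the form

$$\hom_k\big(V,\Psi(\phi(b_1,\dots,b_{i-1},-,b_{i+1},\dots,b_n))\big),\qquad V\in\mathrm{Mod}_k.$$

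These are local if $\Psi$ is, because $J$ is an ideal. So Day convolution preserves $L_J$-equivalences in each variable.

By [HA, Proposition 2.2.1.9], $L_J$ is an $\mathcal O$-monoidal localization. It therefore induces a localization of $\mathcal O$-algebras, computed on underlying functors. By Lemma 3.1, a morphism out of $G$ is this localization exactly when its underlying maps are the stated ones. ∎

## 4. Comparison with Deligne's structure

In this section $\mathcal C$ is any finite tensor category and $\mathcal M$ is an indecomposable exact left module category.

Fix a braided finite tensor category $\mathcal B$ and a braided tensor functor $\mathcal B\to Z(\mathcal C)$ such that the composite $U:\mathcal B\to\mathcal C$ is surjective. Write $\sigma_{Z,V}:UZ\otimes V\to V\otimes UZ$ for the half-braiding. Put $K=U^L(1)$, with unit $\eta:1\to UK$.

Call a thick two-sided ideal $I\subset D^b(\mathcal C)$ *admissible* if $UU^L(I)\subset I$. Then $J=U^{-1}(I)$ is an ideal containing $U^L(I)$. So the adjunction descends to the quotients, and

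$$\hom_{D^b(\mathcal B)/J}(K,Z)\simeq\hom_{D_I}(1,UZ).$$

The functor $G=\mathrm{Hom}_{\mathcal C}(1,U-)=\mathrm{Hom}_{\mathcal B}(K,-)$ is lax monoidal via the tensor product of morphisms. It is braided, since $\sigma_{Z,UZ'}(f\otimes f')=f'\otimes f$ by naturality in $f'$. Lemma 3.2 gives a lax $E_2$-monoidal functor

$$\Gamma_I:=G^J=\hom_{D_I}(1,U-).$$

Thus $\Gamma_I(T)$ is an $E_2$-algebra for every commutative algebra $T\in\mathcal B$.

A *central action* of $T$ on $\mathcal M$ is a natural family of $UT$-module structures $a_X:UT\triangleright X\to X$ satisfying

$$a_{V\triangleright X}=(V\triangleright a_X)(\sigma_{T,V}\triangleright X).\tag{2}$$

It corresponds to a morphism $\bar a:UT\to\mathbb A_{\mathcal M}$.

Put $\widehat{\mathcal C}_I=\mathrm{Ind}\,D_I$ and $\widehat{\mathcal M}_I=\mathrm{Ind}(D^b(\mathcal M)/I_{\mathcal M})$. Let $\rho_I:\widehat{\mathcal C}_I\to\mathrm{End}(\widehat{\mathcal M}_I)$ be the action functor. We drop these subscripts when $I=0$. Define

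$$\kappa_I:\hom_{D_I}(1,\mathbb A_{\mathcal M})\xrightarrow{\rho_I}\hom(\mathrm{id},\rho_I\mathbb A_{\mathcal M})\xrightarrow{\varepsilon_*}HH^\bullet(D^b(\mathcal M)/I_{\mathcal M}).$$

**Lemma 4.1.** *Write $\mathcal M$ as the category of finite-dimensional right modules over a finite-dimensional algebra $Q$.*

(a) *Let $\Phi,\Phi'$ be exact linear endofunctors of $\mathcal M$, given by bimodules $N,N'$. Restriction to perfect complexes gives*

$$\hom_{\mathrm{End}(\widehat{\mathcal M})}(\Phi,\Phi')\simeq\mathrm{RHom}_{Q^e}(N,N').$$

(b) *The map $\kappa_I$ is an equivalence of complexes.*

Part (a) is in the spirit of [LV]. For $I=0$, part (b) is essentially in [Sh2].

*Proof.* (a) Both functors preserve $D^b(\mathcal M)$, which is a full subcategory of both $\widehat{\mathcal M}$ and $D(Q)$. So the left side can be computed among $k$-linear functors $D^b(\mathcal M)\to D(Q)$. There $\Phi=-\otimes^L_QN$ is the left Kan extension of its restriction to perfect complexes, which gives the claim.

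(b) Let $P\in\mathcal C$ be projective, and let $N$ be the bimodule of $P\triangleright-$. For simple $Y,Y'\in\mathcal M$ and $n>0$,

$$\mathrm{Ext}^n_{Q^e}(N,\mathrm{Hom}_k(Y,Y'))=\mathrm{Ext}^n_Q(P\triangleright Y,Y')=0,$$

because $\mathcal M$ is exact. Every simple bimodule has the form $\mathrm{Hom}_k(Y,Y')$, so $N$ is projective.

The functor from $\mathcal C$ to $Q$-bimodules is therefore exact and preserves projectives. Apply the definition of $\mathbb A_{\mathcal M}$ to a projective resolution of $V\in\mathcal C$ and use (a). This shows that $\varepsilon_*\rho$ is an equivalence

$$\hom(V,\mathbb A_{\mathcal M})\simeq\hom(\rho V,\mathrm{id}).\tag{3}$$

For $W\in\widehat{\mathcal C}$, consider the map

$$\hom(1,W\otimes\mathbb A_{\mathcal M})\to\hom(\mathrm{id},\rho W)\tag{4}$$

induced by $\rho$ and $\varepsilon$. For $W\in\mathcal C$ it is an equivalence, by (3) and duality. Both sides preserve colimits in $W$, the right side by (F2). Hence (4) is an equivalence for every $W$.

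Take the fibre sequence $e\to1\to f$ with $e\in\mathrm{Ind}\,I$ and $f\in I^\perp$. Let $V\in I$, and let $V'$ be the dual for which $V'\otimes-$ is right adjoint to $V\otimes-$. As a retract of $V'\otimes V\otimes V'$, the object $V'$ lies in $I$. So $V'\otimes f$ lies in $\mathrm{Ind}\,I$. By adjunction it also lies in $I^\perp$, and hence it is zero.

It follows that $f\triangleright Y\in I_{\mathcal M}^\perp$ for all $Y\in\widehat{\mathcal M}$, while $e\triangleright Y\in\mathrm{Ind}\,I_{\mathcal M}$. Thus $\rho f=q^Rq$ for the quotient functor $q:\widehat{\mathcal M}\to\widehat{\mathcal M}_I$. Likewise, $f\otimes-$ is the localization functor of $\widehat{\mathcal C}$. Passing to the quotients therefore gives equivalences

$$\hom(1,f\otimes\mathbb A_{\mathcal M})\simeq\hom_{D_I}(1,\mathbb A_{\mathcal M}),\qquad \hom(\mathrm{id},\rho f)\simeq\hom(q,q)\simeq\hom(\mathrm{id}_{\widehat{\mathcal M}_I},\mathrm{id}_{\widehat{\mathcal M}_I}).$$

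The last equivalence holds because precomposition with a localization is fully faithful. Since $q$ is a module functor, these equivalences carry (4) for $W=f$ to $\kappa_I$. ∎

Restriction is monoidal on the functors that preserve $\mathrm{Ind}\,\mathrm{Perf}(Q)\subset\widehat{\mathcal M}$. So part (a) also gives an equivalence of $E_2$-algebras

$$HH^\bullet(D^b(\mathcal M))\simeq HH^\bullet(Q).\tag{5}$$

**Theorem 4.2.** *For admissible $I$, a central action of $T$ on $\mathcal M$ induces a morphism of $E_2$-algebras*

$$s_I:\Gamma_I(T)\to HH^\bullet(D^b(\mathcal M)/I_{\mathcal M}).$$

*These morphisms are compatible with inclusions of admissible ideals. The underlying map of complexes is homotopic to $\kappa_I\circ\bar a_*$.*

*Proof.* Let $\mathcal O=\mathrm{LM}\otimes E_1$, where $\mathrm{LM}$ is the operad for an algebra with a left module. An $\mathcal O$-algebra is a pair $(R,\Lambda)$, where $R$ is an algebra in $E_1$-algebras and $\Lambda$ is a left $R$-module in $E_1$-algebras. By Dunn additivity [HA, Theorem 5.1.2.2], $R$ is an $E_2$-algebra.

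**Step 1: the structure in degree zero.** Put $Z\cdot Y=UZ\otimes Y$. This is a monoidal functor $\mathcal B\times\mathcal C\to\mathcal C$, with constraint

$$\mathrm{id}\otimes\sigma_{Z',Y}\otimes\mathrm{id}:(Z\otimes Z')\cdot(Y\otimes Y')\to(Z\cdot Y)\otimes(Z'\cdot Y').$$

We orient Dunn's equivalence so that the same formula, with the braiding of $\mathcal B$, makes $\mathcal B$ an algebra in monoidal categories. Then $(\mathcal B,\mathcal C)$ is an $\mathcal O$-monoidal category, and $(J,I)$ is an ideal.

The lax braided structure of $G$ makes $K$ a cocommutative coalgebra. Its coproduct $\Delta$ and counit $\epsilon$ satisfy $U(\Delta)\eta=\eta\otimes\eta$ and $U(\epsilon)\eta=\mathrm{id}$. These equations say that $\eta:1\to K\cdot1$ is both a coalgebra map and a coaction. So $(K,1)$ is an $\mathcal O$-coalgebra, and $(G,\mathrm{Hom}_{\mathcal C}(1,-))$ is lax $\mathcal O$-monoidal.

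Lemma 3.2 gives a lax $\mathcal O$-monoidal functor $(\Gamma_I,\Gamma'_I)$. By uniqueness, its first component is the lax $E_2$-monoidal functor defined above. Its second component is $\hom_{D_I}(1,-)$ with the usual lax monoidal structure.

Let $X\in\mathcal M$ be the direct sum of a projective generator and all simple objects. Put $E=\underline{\mathrm{End}}(X)\in\mathcal C$, with product $m$ and evaluation $\mathrm{ev}:E\triangleright X\to X$. The action $a_X$ gives an algebra map $\varphi:UT\to E$. Naturality of $a$ and (2) give

$$a_X(UT\triangleright\mathrm{ev})=\mathrm{ev}\circ a_{E\triangleright X}=\mathrm{ev}\,(E\triangleright a_X)(\sigma_{T,E}\triangleright X).$$

This says that $m(\varphi\otimes E)=m(E\otimes\varphi)\sigma_{T,E}$. Hence the action

$$b=m(\varphi\otimes E):T\cdot E\to E$$

is an algebra map. So $(T,E)$ is an $\mathcal O$-algebra in $(\mathcal B,\mathcal C)$.

**Step 2: construction of $s_I$.** Applying $(\Gamma_I,\Gamma'_I)$ gives an $\mathcal O$-algebra

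$$(R_I,\Lambda_I)=(\Gamma_I(T),\Gamma'_I(E))$$

in $\mathrm{Mod}_k$.

The functor $\underline{\mathrm{Hom}}(X,-):\mathcal M\to\mathcal C$ is exact and $\mathcal C$-linear, so it sends $I_{\mathcal M}$ to $I$. It therefore induces the right adjoint of $-\triangleright X:\widehat{\mathcal C}_I\to\widehat{\mathcal M}_I$. This right adjoint preserves colimits and is $\widehat{\mathcal C}_I$-linear. It is conservative because $X$ is a compact generator of $\widehat{\mathcal M}_I$. By (F3),

$$\widehat{\mathcal M}_I\simeq\mathrm{RMod}_E(\widehat{\mathcal C}_I)\simeq\mathrm{RMod}_{\Lambda_I},\tag{6}$$

where the second equivalence is $\hom(1,-)$.

By (F3) again, the monoidal category $\mathrm{RMod}_{R_I}$ acts on $\mathrm{RMod}_{\Lambda_I}$. This action is a monoidal functor $\mathrm{RMod}_{R_I}\to\mathrm{End}(\widehat{\mathcal M}_I)$. Define $s_I$ to be the induced $E_2$-map on endomorphisms of the unit.

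For $I\subset I'$, Lemma 3.2 gives a morphism of $\mathcal O$-algebras $(R_I,\Lambda_I)\to(R_{I'},\Lambda_{I'})$. By uniqueness, $\Lambda_I\to\Lambda_{I'}$ is induced by the quotient functor. So the quotient functor $\widehat{\mathcal M}_I\to\widehat{\mathcal M}_{I'}$ is $\mathrm{RMod}_{R_I}$-linear, where the action on the target is through $R_{I'}$. The uniqueness in (F5) now gives the required commutative square.

**Step 3: the underlying map.** Under (6), the functor $-\otimes_EN$ given by an $E$-bimodule $N$ corresponds to the $\Lambda_I$-bimodule $\hom(1,N)$. Indeed, the natural map

$$\hom(1,Y)\otimes_{\Lambda_I}\hom(1,N)\to\hom(1,Y\otimes_EN)$$

is an equivalence for the generator $Y=E$, and both sides preserve colimits.

For $Z\in\mathcal B$, the object $Z\cdot E$ is an $E$-bimodule, as the image of the $(1,E)$-bimodule $(Z,E)$. The functor $\mathcal B\times\widehat{\mathcal C}_I\to\widehat{\mathcal C}_I$ is monoidal and preserves colimits in the second variable. Applying it to the bar construction gives $Y\otimes_E(Z\cdot E)\simeq Z\cdot Y$. Thus the bimodule $\Gamma'_I(Z\cdot E)$ corresponds to $\rho_I(UZ)$. This identification is natural in $Z$ and compatible with passage to quotients.

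The lax $\mathcal O$-structure contains a monoidal transformation $\Gamma_I(Z)\otimes\Gamma'_I(Y)\to\Gamma'_I(Z\cdot Y)$. At $(Z,E)$ it is a map of $\Lambda_I$-bimodules $\Gamma_I(Z)\otimes\Lambda_I\to\Gamma'_I(Z\cdot E)$. By adjunction we obtain a transformation

$$t^I_Z:\Gamma_I(Z)\to\hom(\mathrm{id},\rho_I(UZ)),$$

natural in $Z$, whose target is $J$-local. The underlying map of $s_I$ is adjoint to the action map $R_I\otimes\Lambda_I\to\Lambda_I$, viewed as a map of bimodules. Hence it is $b_*\circ t^I_T$.

We claim that

$$t^I_K(\eta)=\rho_I(\eta)\ \text{ in }H^0\hom(\mathrm{id},\rho_I(UK)),\qquad b=a\ \text{ in }H^0\hom(\rho_I(UT),\mathrm{id}).$$

First let $I=0$. By Lemma 4.1(a), these groups consist of ordinary natural transformations of exact endofunctors of $\mathcal M$. Such a transformation is determined by its component at $X$, since $X$ contains a projective generator.

The component of $t^0_K(\eta)$ corresponds to $\eta\otimes1_E:1\to UK\otimes E$, so it is $\eta\triangleright X$. The component of $b$ is $a_X$, by the definition of $\varphi$. This proves the claim for $I=0$.

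For general $I$, all four classes are the images of the corresponding classes for $I=0$ under $\Phi\mapsto q\Phi q^R$. On bimodules this functor is extension of scalars along $\Lambda_0\to\Lambda_I$. For $t^I_K(\eta)$ we use here that $(\Gamma_0,\Gamma'_0)\to(\Gamma_I,\Gamma'_I)$ is a morphism of lax $\mathcal O$-monoidal functors. The claim follows.

The class $\eta$ corresponds to $\mathrm{id}_K$. So by Lemma 3.1, $t^I$ and $\rho_I$ are homotopic as transformations of spectrum-valued functors. Therefore $s_I$ and $a_*\rho_I=\kappa_I\bar a_*$ agree on cohomology. Both are maps of complexes over a field, so they are homotopic. ∎

**Remark 4.3.** Take $\mathcal B=Z(\mathcal C)$, the commutative algebra $T=\mathbb A_{\mathcal M}$ of [Sh2], and $a=\varepsilon$. The ideals $0$ and $\mathrm{Perf}$ are admissible, since $U$ and $U^L$ preserve projectives. For $I=0$ we obtain an equivalence of $E_2$-algebras

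$$\mathrm{RHom}(1,\mathbb A_{\mathcal M})\simeq HH^\bullet(\mathcal M)$$

for every finite tensor category and every indecomposable exact module category. This is a chain-level form of the comparison theorem of [SW2].

## 5. The fusion algebra

Return to the setting of the Main Theorem. Let $\mathcal B=\mathcal C^{op}\boxtimes\mathcal C$. Here $\mathcal C^{op}$ has the same tensor product as $\mathcal C$, and its braiding is given by the morphisms $c_{X,Y}^{-1}$ of $\mathcal C$.

Define $U(X\boxtimes Y)=X^*\otimes Y$, with tensor structure

$$j=c_{X^*\otimes Y,X'^*}\otimes Y':X^*\otimes Y\otimes X'^*\otimes Y'\to(X\otimes X')^*\otimes Y\otimes Y'$$

and half-braiding

$$\sigma_{X\boxtimes Y,V}=(c_{V,X^*}^{-1}\otimes Y)(X^*\otimes c_{Y,V}).$$

The functor $X\mapsto X^*$, with tensor structure $c_{X^*,X'^*}$, is a braided equivalence $\mathcal C^{op}\to\mathcal C^{rev}$. Under it, our functor $\mathcal B\to Z(\mathcal C)$ is the canonical functor $\mathcal C^{rev}\boxtimes\mathcal C\to Z(\mathcal C)$. It is therefore an equivalence when $\mathcal C$ is modular [Sh1, Theorem 1.1].

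Since $U(1\boxtimes V)=V$, the functor $U$ is surjective. The projection formula gives $U^L(V)\cong(1\boxtimes V)\otimes K$ naturally in $V$. So $UU^L(V)\cong V\otimes UK$, and every thick tensor ideal is admissible.

We have

$$\mathrm{Hom}(X\boxtimes Y,U^R1)=\mathrm{Hom}(X^*\otimes Y,1)=\mathrm{Hom}(Y,X).$$

The object $\mathsf F=U^R(1)$ is the coend $\int^WW\boxtimes W$, with structure maps $\iota_W$ corresponding to $\mathrm{id}_W$ (see [FSS, §3]). Naturality of $c$ gives $\mathrm{ev}_{W\otimes V}\circ j=\mathrm{ev}_W\otimes\mathrm{ev}_V$. So the product of $\mathsf F$ is determined by

$$\mu(\iota_W\otimes\iota_V)=\iota_{W\otimes V}.\tag{7}$$

Put $\mathsf F_g=(\mathrm{id}\boxtimes g)\mathsf F$. Then $U\mathsf F_g=\mathbb F_g$. For $g=\mathrm{id}$, the product is Lyubashenko's multiplication on $\mathbb F$, as used in [SW1].

**Theorem 5.1.** *The algebra $\mathsf F_g$ is commutative. For $g(I)=I$ there is an equivalence of $E_2$-algebras*

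$$HH_\bullet(D_I;g)\simeq\Gamma_I(\mathsf F_g),$$

*compatible with inclusions of such ideals.*

*Proof.* Write $D=D^b(\mathcal C)$. The external product $D^{op}\otimes D\to D^b(\mathcal B)$ is $E_2$-monoidal. It is fully faithful by the Künneth formula. Its image contains all simple objects, since $k$ is algebraically closed. So it is an equivalence, and we regard $\mathcal B$ as a full $E_2$-monoidal subcategory of the category of $D$-bimodules.

*The coefficient algebra.* Since $U^R$ is exact,

$$\hom_D(Y,X)\simeq\hom_D(U(X\boxtimes Y),1)\simeq\hom_{D^b(\mathcal B)}(X\boxtimes Y,\mathsf F).$$

So $N_{\mathrm{id}}$ is represented by $\mathsf F$, and $N_g$ is represented by $\mathsf F_g$. The $E_2$-algebra $N_g$ thus lies in the ordinary category $\mathcal B$. It is therefore a commutative algebra, determined by its multiplication. That multiplication is the tensor product of morphisms, so it satisfies (7). Hence $N_g\simeq\mathsf F_g$ as $E_2$-algebras.

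Let $q:D\to D_I$ be the quotient functor and $\bar g$ the induced autoequivalence of $D_I$. The map of $E_2$-algebras $q_!N_g\to N_{\bar g}$ is an equivalence, because $qgq^R\simeq\bar gqq^R\simeq\bar g$. Define a lax $E_2$-monoidal functor on $\mathcal B$ by

$$\Theta_I(Z)=HH_\bullet(D_I;q_!Z).$$

Then the fusion algebra is $\Theta_I(\mathsf F_g)$. It remains to identify $\Theta_I$ with $\Gamma_I$.

*The functor.* The pivotal structure gives natural equivalences

$$\hom_{D_I}(X,Y)\simeq\hom_{D_I}(1,X^*\otimes Y),\qquad f\mapsto\hat f.$$

These are $k$-bilinear, so they extend to $D^{op}\otimes D$. Thus the underlying functor of $\Theta_I$ is $\hom_{D_I}(1,U-)$, compatibly with $I$.

In particular, $\Theta_0$ has no cohomology in negative degrees, and $H^0\Theta_0=G$ as a functor. The truncation $\tau^{\le0}$ is lax symmetric monoidal with monoidal counit. So we obtain morphisms of lax $E_2$-monoidal functors

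$$H^0\Theta_0\to\Theta_0\to\Theta_I.\tag{8}$$

We claim that the lax monoidal structures of $H^0\Theta_0$ and $G$ agree. The units clearly do. For $f:X\to Y$ and $f':X'\to Y'$, naturality of $c$ gives

$$j(\hat f\otimes\hat f')=(X'^*\otimes\hat f\otimes Y')\hat f'=\widehat{f\otimes f'}.$$

So the products agree on objects of the form $X\boxtimes Y$. Every object of $\mathcal B$ embeds in a finite direct sum of such objects. Since the tensor product is exact and $G$ is left exact, the products agree everywhere.

Thus the composite (8) is a refinement as in Lemma 3.2. By uniqueness, $\Theta_I\simeq\Gamma_I$ as lax $E_2$-monoidal functors, compatibly with $I$. Evaluating at $\mathsf F_g$ proves the theorem. ∎

## 6. The twisted Drinfeld map

**Lemma 6.1.** *The maps* (1) *define a central action $a$ of $\mathsf F_g$ on $\mathcal M$.*

*Proof.* Naturality of $c$ with respect to $\mathrm{ev}_W$ gives two identities between maps $W^*\otimes V\otimes W\to V$:

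$$(\mathrm{ev}_W\otimes V)(W^*\otimes c_{V,W})=(V\otimes\mathrm{ev}_W)(c_{V,W^*}^{-1}\otimes W),\tag{9}$$

$$(\mathrm{ev}_W\otimes V)(W^*\otimes c_{W,V}^{-1})=(V\otimes\mathrm{ev}_W)(c_{W^*,V}\otimes W).\tag{10}$$

For centrality, insert (T1) into the $W$-component of $a_{V\triangleright X}$ and apply (9). The result is the $W$-component of $(V\triangleright a_X)(\sigma_{\mathsf F_g,V}\triangleright X)$. This proves (2).

For unitality, set $W=V=1$ in (T2). Since $\tau$ is invertible, this gives $\tau_{1,X}=\mathrm{id}$.

For associativity, put $P=W^*\otimes gW$. By (7), the component of $a_X(\mu\triangleright X)$ on $P\otimes V^*\otimes gV\triangleright X$ is

$$\mathrm{ev}_{W\otimes V}\circ\tau_{W\otimes V,X}\circ c_{P,V^*},$$

where identity factors are omitted. Insert (T2), apply (10) and use the hexagon axioms. The expression becomes

$$\big(\mathrm{ev}_V\triangleright(\mathrm{ev}_W\circ\tau_{W,X})\big)\circ c_{P,V^*\otimes V}\circ\tau_{V,X}.$$

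By naturality with respect to $\mathrm{ev}_V$, the braiding cancels. What remains is

$$(\mathrm{ev}_W\circ\tau_{W,X})\circ\big(P\triangleright(\mathrm{ev}_V\circ\tau_{V,X})\big),$$

which is the corresponding component of $a_X(\mathbb F_g\triangleright a_X)$. ∎

**Lemma 6.2.** *If $\mathcal C$ is modular, then $\mathbb D=\bar a:\mathbb F_g\to\mathbb A_{\mathcal M}$ is an isomorphism.*

*Proof.* We first recall the structure of $\mathbb A_{\mathcal M}$ from [Sh2]. Its product is the one for which $\varepsilon$ is an action. By duality, both $\mathrm{Hom}(Y,\mathbb A_{\mathcal M}\otimes V)$ and $\mathrm{Hom}(Y,V\otimes\mathbb A_{\mathcal M})$ identify with $\mathrm{Nat}(Y\triangleright-,V\triangleright-)$. The resulting half-braiding is the one for which $\varepsilon$ satisfies (2).

Let $Z\in Z(\mathcal C)$. A morphism $Z\to\mathbb A_{\mathcal M}$ in $\mathcal C$ respects the half-braidings exactly when the associated transformation $Z\triangleright-\to\mathrm{id}$ satisfies (2). This says that it is a morphism of module functors. So $\mathbb A_{\mathcal M}$ is the image of the unit under the right adjoint of

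$$Z(\mathcal C)\to\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal M).$$

This is a surjective tensor functor. Its source has Frobenius–Perron dimension $(\mathrm{FPdim}\,\mathcal C)^2$, and its target has dimension $\mathrm{FPdim}\,\mathcal C$ [EGNO, §§7.13, 7.16]. Applying (F1) to this functor and to $U$ gives

$$\mathrm{FPdim}\,\mathbb A_{\mathcal M}=\mathrm{FPdim}\,\mathcal C=\mathrm{FPdim}\,\mathsf F=\mathrm{FPdim}\,\mathbb F_g.$$

By Lemma 6.1, $\mathbb D$ is a unital algebra map in $Z(\mathcal C)$. Since $\mathcal B\simeq Z(\mathcal C)$, its kernel is a proper ideal of $\mathsf F_g$ in $\mathcal B$. By (F1), $\mathsf F$ is simple as a module over itself. So is its image $\mathsf F_g$ under the autoequivalence $\mathrm{id}\boxtimes g$. Hence $\mathbb D$ is injective. Its cokernel has Frobenius–Perron dimension zero, so it vanishes. ∎

## 7. Proofs of the main results, and an example

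*Proof of the Main Theorem.* Every thick tensor ideal is admissible by §5. Define $S_I$ as the composite

$$HH_\bullet(D_I;g)\simeq\Gamma_I(\mathsf F_g)\xrightarrow{s_I}HH^\bullet(D^b(\mathcal M)/I_{\mathcal M}).$$

The equivalence is Theorem 5.1. The map $s_I$ is given by Theorem 4.2 for the central action of Lemma 6.1. Both are compatible with inclusions of ideals, which proves property 3. Property 2 follows from Theorem 4.2 and Lemma 4.1(b). Property 1 follows from property 2 and Lemma 6.2. ∎

*Proof of the Corollary.* Take $g=\mathrm{id}$ and $\mathcal M=\mathcal C$, so that $I_{\mathcal M}=I$.

For (a), take $I=0$ and use (5). By property 2, the underlying map is the one induced by the Drinfeld map. After the Radford identification, this is the action of $S^{-1}$ [SW1, proof of Theorem 5.2].

For (b), take $I=\mathrm{Perf}$. Keller [K2] proved that the Tate–Hochschild cohomology of an algebra with smooth bounded derived category is isomorphic, as a graded algebra, to the Hochschild cohomology of its dg singularity category. This applies by (F2).

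For (c), the sequence $I\to D^b(\mathcal C)\to D_I$ is a sequence of non-unital $E_2$-monoidal functors with zero composite. So the fibre sequence in (F5) is one of non-unital $E_2$-algebras. Now take fibres in the square of property 3 for $0\subset I$. ∎

**Secondary products.** The complex $HH_\bullet(D^b(\mathcal C))\simeq\mathrm{RHom}(1,\mathbb F)$ has no homology in positive homological degrees. So (F5) gives

$$HH_{n+1}(\underline{\mathcal C})\cong HH_n(\mathcal C)\qquad(n\ge1).$$

The fusion product of $\underline{\mathcal C}$ therefore induces the secondary products of §1.3. Part (b) of the Corollary identifies them with the cup products in negative Tate–Hochschild degrees.

**Example.** Let $\mathrm{char}\,k=p>0$, and let $\mathcal C$ be the category of modules over the Drinfeld double of $\mathbb Z/p$. As an algebra, the double is a product of $p$ copies of $k[\mathbb Z/p]$. So $\dim HH_n(\mathcal C)=p^2$ for all $n\geq0$.

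The graded endomorphism ring of $1$ in $\underline{\mathcal C}$ is the Tate cohomology of $\mathbb Z/p$, which has an invertible element of degree $-2$. The action functor sends it to an invertible element of $HH^{-2}(\underline{\mathcal C})$. By part (b) of the Corollary, this corresponds to a class

$$u\in HH_2(\underline{\mathcal C})\cong HH_1(\mathcal C)$$

that is invertible for the fusion product. Hence the secondary product with $u$ is an isomorphism $HH_n(\mathcal C)\to HH_{n+2}(\mathcal C)$ for every $n\ge1$.
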